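# Internal Shortest Absent Word Queries: One Search Tree per Block Suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badkobeh, Charalampopoulos, Kosolobov and Pissis proved that a string of length $n$ over an integer alphabet of size $\sigma$ can be preprocessed in $O(n\log_\sigma n)$ time into $O(n)$ words, so that a shortest word absent from any given fragment can be returned in $O(1)$ time. We give a simpler proof. We cut the text into short blocks and show that a constant number of search keys per position determines the length of every answer up to an additive error of one. One comparison then removes the error. The proof uses no succinct fusion trees, suffix trees, range minimum queries or periodicity arguments.

## 1. Introduction

Let $T[1..n]$ be a string over an alphabet $\Sigma\subseteq\{1,\dots,n^{O(1)}\}$ of size $\sigma\ge2$. We work on the word RAM with word size $w=\Theta(\log n)$.

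**Theorem** ([2]). *In $O(n\log_\sigma n)$ time one can deterministically build a data structure of $O(n)$ words that, given $1\le a\le b\le n$, returns in $O(1)$ worst-case time a shortest word over $\Sigma$ that does not occur in $T[a..b]$.*

As in [2], the answer is represented by a fragment of $T$, possibly followed by one letter.

### Previous work

Badkobeh, Charalampopoulos and Pissis [1] introduced the problem. For $1\le k\le\log\log_\sigma n$ they obtained space $O((n/k)\log\log_\sigma n)$ and query time $O(\log\log_\sigma k)$. The theorem above is due to the same authors together with Kosolobov [2]. To my knowledge it is still the best result, and theirs is the only published proof. Recent work [4] computes a shortest absent word of a whole packed string in $O(n\log\sigma/\sqrt{\log n})$ time, which is a different problem.

The proof in [2] reduces a query to a predecessor search in a list of $O(\log_\sigma n)$ positions that depends on $b$. An ordinary fusion tree for each $b$ takes too much space, and so does a succinct one. The authors therefore truncate the succinct trees at all but every $\lfloor\log\log n\rfloor$-th position. Short answers come from a truncated tree. For long answers they round $b$, bound the resulting error by three lemmas built on the Fine–Wilf periodicity lemma, and correct the error with a second data structure.

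### What is new

The new ingredient is Lemma 2. It shows that all right endpoints in a block of length $\ell$ can share one set of at most $4\ell$ search keys. Its proof uses only that the alphabet has two letters. Since there are $O(n)$ keys in total, ordinary fusion trees suffice.

| | Proof in [2] (arXiv version) | This proof |
|---|---|---|
| Cited data structures | rank and select, fusion trees, succinct fusion trees, succinct range minima, suffix trees | select, fusion trees |
| Combinatorics | periodicity lemma and three further lemmas | one elementary lemma |
| Query | separate procedures for short and long answers | one procedure |
| Candidate lengths after the search | up to 19 | 2 |

From [2] I keep the table $F$ defined below, its unary encoding, and the idea of reading an absent word at the position stored in $F$. All of this is proved again here. The bounds are those of [2], and their question about $O(n)$-time construction is not addressed.

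## 2. Two standard tools

We cite two general-purpose results, both of which are also used in [2].

**Fusion trees** (Fredman and Willard [7]; the construction time follows from Pătraşcu and Thorup [8]). *A set $K$ of $m\le w^{O(1)}$ word-sized integers can be stored in $O(m)$ words, deterministically in $O(m)$ time, so that $|\{x\in K:x<a\}|$ can be computed in $O(1)$ time for any $a$.*

**Select** (Clark [5]; see [3] for a proof that includes the construction). *A string of $N\le n^{O(1)}$ bits can be stored in $O(N)$ bits, deterministically in $O(N)$ time, so that the position $\mathrm{select}(k)$ of its $k$-th one can be computed in $O(1)$ time.*

We use select only through the classical unary encoding of monotone sequences (cf. Elias [6]).

**Lemma 1.** *Let $A$ be an $r\times c$ table, $rc\le n^{O(1)}$, with entries in $\{0,\dots,c\}$, whose rows are all nondecreasing or all nonincreasing. In $O(rc)$ time, $A$ can be stored in $O(rc)$ bits with $O(1)$-time access to its entries.*

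*Proof.* By reversing the column order if necessary, assume the rows are nondecreasing. Write row $i$ as a string of $c$ zeros and $c$ ones in which exactly $A[i][k]$ zeros precede the $k$-th one. Concatenate these strings. Then $A[i][k]=\mathrm{select}((i-1)c+k)-2(i-1)c-k$. ∎

## 3. Complete fragments

Call a string **$j$-complete** if every word of $\Sigma^j$ occurs in it. A $(j+1)$-complete string is also $j$-complete. Let $\lambda(a,b)\ge1$ be the length of a shortest word absent from $T[a..b]$. This is the least $j$ for which $T[a..b]$ is not $j$-complete.

Put $\ell=\lambda(1,n)$. Every answer has length at most $\ell$. Since $T$ is $(\ell-1)$-complete, $\sigma^{\ell-1}\le n$. Also $\log_\sigma n=\Omega(1)$, so $\ell=O(\log_\sigma n)$.

For $1\le j\le\ell$ and $0\le b\le n$, let $F_j(b)$ be the largest $a$ such that $T[a..b]$ is $j$-complete, or $0$ if there is none. Then $F_j(b)$ is nondecreasing in $b$ and nonincreasing in $j$, and $F_\ell(b)=0$. For $1\le a\le b$,

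$$\lambda(a,b)>j\iff a\le F_j(b).\tag{1}$$

The table $F$ also supplies absent words. For $j<\ell$, let $Z_j$ be the word of length $j$ whose first occurrence in $T$ comes last. Let $Z_\ell$ be any word of length $\ell$ absent from $T$.

**Observation.** *Suppose $f=F_j(b)<a$. If $f>0$, then the word $T[f..f+j-1]$ is absent from $T[a..b]$. If $f=0$, then $Z_j$ is absent from $T[a..b]$.*

*Proof.* If $f>0$, then $T[f..b]$ is $j$-complete and $T[f+1..b]$ is not. The only word that can have been lost is the one starting at $f$.

If $f=0$ and $j<\ell$, then $T[1..b]$ is not $j$-complete, whereas every prefix of $T$ containing $Z_j$ is. The case $j=\ell$ is immediate. ∎

It therefore suffices to compute the length $\lambda(a,b)$.

## 4. The keys of a block

Cut the positions $1,\dots,n$ into **blocks** of $\ell$ consecutive positions; the last block may be shorter. Fix a block $B$, and let $s+1$ be its first position. We say that a word **ends at** $t$ if it is a suffix of $T[1..t]$. Such an occurrence may start before the block.

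For $t\in B$, let $\rho(t)$ be the largest $j\in\{1,\dots,\ell-1\}$ such that some word of length $j$ ends both at $t$ and at an earlier position of $B$. If there is no such $j$, the value is irrelevant, and we put $\rho(t)=1$.

The **keys** of $B$ are those of the following numbers that lie in $\{1,\dots,n\}$:

- **(i)** $s-\ell+1,\dots,s+\ell$;
- **(ii)** $F_j(s)$, for $1\le j<\ell$;
- **(iii)** $F_{\rho(t)}(t)$, for $t\in B$.

There are at most $4\ell$ keys, and every position of $B$ is a key.

**Lemma 2.** *Let $b\in B$ and $1\le a\le b$, and let $x$ be the smallest key of $B$ with $x\ge a$. Then $x\le b$ and*

$$\lambda(x,b)\le\lambda(a,b)\le\lambda(x,b)+1.$$

*Proof.* Since $b$ is a key, $a\le x\le b$. This gives the first inequality.

For the second, put $j=\lambda(a,b)-2$. We must show that $\lambda(x,b)>j$. This is trivial if $j\le0$. It is also trivial if $a>s-\ell$, because then $x=a$ by (i). So assume $j\ge1$ and $a\le s-\ell$. Note that $j\le\ell-2$ and that $T[a..b]$ is $(j+1)$-complete.

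It suffices to find $t\le b$ such that

$$T[a..t]\text{ is }j\text{-complete, and }F_j(t)\text{ is listed in (ii) or (iii).}\tag{2}$$

Indeed, $F_j(t)$ is then a key that is at least $a$. Hence $x\le F_j(t)\le F_j(b)$, and (1) gives $\lambda(x,b)>j$.

Let $e\le b$ be the least position such that $T[a..e]$ is $j$-complete. If $e\le s$, then $t=s$ satisfies (2).

Otherwise $e\in B$. Let $W$ be the word of length $j$ ending at $e$. By the minimality of $e$, the word $W$ does not occur in $T[a..e-1]$. Because $a\le s-\ell$, every occurrence of $W$ that ends in $B$ starts after $a$. Thus $e$ is the first position of $B$ at which $W$ ends.

Choose a letter $c\ne T[e-j]$. The word $cW$ occurs in $T[a..b]$, since this fragment is $(j+1)$-complete. Such an occurrence cannot end before $e$, and by the choice of $c$ it cannot end at $e$. So it ends in $B$. Let $t$ be the first position of $B$ at which $cW$ ends. Then $e<t\le b$.

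Now $W$ ends both at $t$ and at the earlier position $e\in B$. Every longer word ending at $t$ has the suffix $cW$, so it ends at no earlier position of $B$. Therefore $\rho(t)=j$, and $t$ satisfies (2). ∎

## 5. The data structure

For a position $b$, let $x_1<\dots<x_m$ be the keys of its block. Define

$$D[b][i]=1+|\{j:F_j(b)\ge x_i\}|\qquad(1\le i\le m),$$

and pad the row $D[b]$ with zeros to length $4\ell$. Each row is nonincreasing. By (1), $D[b][i]=\lambda(x_i,b)$ whenever $x_i\le b$.

We store:

- one fusion tree per block, containing its keys;
- the $\ell\times n$ table $F$ and the $n\times4\ell$ table $D$, both by Lemma 1;
- constant-size representations of $Z_1,\dots,Z_\ell$.

**Space.** The fusion trees hold at most $4\ell\lceil n/\ell\rceil=O(n)$ keys. The two tables take $O(n\ell)=O(n\log n)$ bits. The total is $O(n)$ words.

**Query $(a,b)$.**

```
i ← 1 + (number of keys of b's block that are smaller than a)
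j ← D[b][i]
if F_j(b) ≥ a: j ← j + 1
f ← F_j(b)
if f > 0: return T[f..f+j−1]   else: return Z_j
```

The first line finds the index of the key $x$ of Lemma 2, and the second sets $j=\lambda(x,b)$. By that lemma, $\lambda(a,b)\in\{j,j+1\}$. By (1), the third line leaves $j=\lambda(a,b)$, so $f<a$. By the Observation, the returned word is absent from $T[a..b]$. It has length $\lambda(a,b)$, so it is a shortest absent word. Every line takes $O(1)$ time.

## 6. Construction

It remains to build the structure in $O(n\ell)$ time.

**The alphabet.** If $\Sigma$ is given separately from $T$, radix sort $\min(\sigma,n+1)$ of its letters together with the letters of $T$. If this reveals a letter absent from $T$, that letter answers every query. We may therefore assume that $\Sigma$ is the set of letters of $T$, so $\sigma\le n$. By radix sort, rename the letters $0,\dots,\sigma-1$, keeping the original names for output. All this takes $O(n)$ time.

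**Computing $\ell$, $F$, $\rho$ and the words $Z_j$.** Initialize every $\rho(t)$ to $1$, and run rounds $j=1,2,\dots$ of $O(n)$ time each. Round $j$ is reached only if $T$ is $(j-1)$-complete, so $\sigma^j\le n\sigma\le n^2$.

The round first computes the base-$\sigma$ code of the length-$j$ word ending at each position:

$$h_j(t)=\sigma\,h_{j-1}(t-1)+T[t]\qquad(j\le t\le n),\qquad h_0\equiv0.$$

There are at most $n$ codes. By marking those that are at most $n$ in an array, we find the least $z\in\{0,\dots,n\}$ that is not a code.

If $z<\sigma^j$, then $j=\ell$. We set $F_\ell\equiv0$, let $Z_\ell$ be the word with code $z$, and stop. This word consists of a fragment of length $\ell-1$ with code $\lfloor z/\sigma\rfloor$, found by scanning $h_{\ell-1}$, followed by the letter $z\bmod\sigma$.

Otherwise $T$ is $j$-complete and $\sigma^j\le n$, and we run a sliding-window scan.

```
last[0..σ^j−1] ← 0;  F_j(0..n) ← 0;  missing ← σ^j;  p ← j
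for t ← j to n:
    u ← h_j(t)
    if last[u] = 0:  missing ← missing − 1;  Z_j ← fragment [t−j+1..t]
    else if last[u] lies in the block of t:  ρ(t) ← j
    last[u] ← t
    while last[h_j(p)] ≠ p:  p ← p + 1
    if missing = 0:  F_j(t) ← p − j + 1
```

After step $t$, `last[u]` is the last position up to $t$ at which the word with code $u$ ends, or $0$ if there is none. A position overwritten in `last` never reappears there, so $p$ is the least nonzero entry of `last`. Once every word has been seen, the shortest $j$-complete suffix of $T[1..t]$ therefore starts at $p-j+1$.

The final assignment to $Z_j$ records the word whose first occurrence comes last. Since the rounds run in increasing order of $j$, the final values of $\rho$ are also correct. The pointer $p$ only advances and never passes $t$, so the scan takes $O(n)$ time.

**The keys and the table $D$.** For each block, list its keys, sort them by insertion sort, remove duplicates, and build the fusion tree. This costs $O(\ell^2)$ per block and $O(n\ell)$ in total. For each $b$, obtain the row $D[b]$ in $O(\ell)$ time by merging the sorted keys with the sorted list $F_\ell(b)\le\dots\le F_1(b)$.

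Finally, encode $F$ and $D$ by Lemma 1 and discard the working arrays. The total time is $O(n\ell)=O(n\log_\sigma n)$, which proves the theorem. ∎
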